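# Infinitely many sources of left- and right-traveling waves near threshold: full equations versus amplitude equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For traveling waves with finite group velocity, coupled amplitude equations predict that the stationary symmetric source is typically unique, and that it ceases to exist close to threshold. We prove that the underlying equations behave differently. For an open and dense set of analytic reaction-diffusion systems with a forward bifurcation to mutually suppressing waves, there are infinitely many stationary symmetric sources at every small distance $\varepsilon>0$ from threshold. They are sustained by an exponentially weak reflection of the waves at the edges of the core. Their widths are quantized and at least of order $\varepsilon^{-2}$, and their wavenumbers fill the whole unstable band as $\varepsilon\to0$.

---

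Much of what is known about one-dimensional traveling wave patterns rests on the amplitude equation [1]

$$(\partial_t+s_0\partial_x)A_R=\varepsilon(1+ic_0)A_R+(1+ic_1)\partial_x^2A_R-(1-ic_3)|A_R|^2A_R-g_2(1-ic_2)|A_L|^2A_R \tag{1}$$

and its mirror image for $A_L$. For $g_2>1$ the two waves suppress each other and form domains, whose wavenumbers are set by the sources between them. Alvarez, van Hecke and van Saarloos [2] found by counting arguments that these sources come in discrete sets, typically with a single stationary symmetric member. Their heated wire experiment instead showed what appeared to be a continuous family. They questioned the use of (1) at finite group velocity $s_0$, and left the limit $\varepsilon\to0$ open.

The accepted picture of this limit [3,4] is that stationary sources require an absolutely unstable basic state, $\varepsilon>s_0^2/[4(1+c_1^2)]$. The existence of such a critical value was argued to be robust for forward bifurcations [4], and a crossover to fluctuating sources has been observed near it [5]. The rigorous theory of defects shows that nondegenerate sources are isolated [6] and that spectral stability implies nonlinear stability [7]. It does not say how many sources a system has near threshold.

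The purpose of this paper is to prove that, as far as existence is concerned, the critical value is generically absent from the full equations, and that the number of sources near threshold is infinite. We keep the coupling between fast and slow scales throughout.

The systems we consider are

$$\partial_tu=D\,\partial_x^2u+M(\varepsilon)u+f(u,\varepsilon),\qquad x\in\mathbb R, \tag{2}$$

where $u$ is a real vector, $D$ is a positive diagonal matrix and $M$ is analytic. We assume that for real $k$ the only purely imaginary eigenvalues of $M(0)-k^2D$ are a simple pair $\mp i\omega_c$ at $k=\pm k_c$. In suitable units the critical eigenvalue is

$$\lambda(k_c+q,\varepsilon)=-i\omega_c-is_0q+(1+ic_0)\varepsilon-(1+ic_1)q^2+\dots, \tag{3}$$

and we take $k_c,\omega_c,s_0>0$. The nonlinearity $f=O(|u|^2)$ belongs to the Banach space of functions that are bounded and holomorphic on a fixed complex ball around the origin, and real for real arguments. We write $\mathcal F$ for the open subset on which the bifurcation is forward and $g_2>1$ [8]. A *stationary source* is a solution of (2), periodic in $t$ with frequency $\omega$, that converges for $x\to\pm\infty$ to traveling waves whose group velocities point outward.

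The mechanism can be pictured as follows. A small right-traveling wave of real frequency $\omega$ grows in space as $e^{\nu x}$, where $\nu=\kappa+ik$ solves $\lambda(k-i\kappa,\varepsilon)=-i\omega$. Since $s_0\ne0$, we may use $(\kappa,k)$ as parameters in place of $(\varepsilon,\omega)$, with

$$s_0\kappa=\varepsilon-(k-k_c)^2+O(\varepsilon^2+\varepsilon|k-k_c|+|k-k_c|^3). \tag{4}$$

The unstable band is the interval of $k$ where $\kappa>0$. The wave saturates in a front, which scatters a tiny fraction $r$ of it into the opposite wave. No such term occurs in (1). Two fronts a distance $W$ apart thus form a laser cavity, and we shall show that it resonates when

$$r\,e^{\nu W}=\pm[1+O(\kappa)],\qquad \ln r=-\frac{\pi k}{\kappa}+O(|\ln\kappa|). \tag{5}$$

Our *main results* hold for every $f$ in an open and dense subset of $\mathcal F$ and all $0<\varepsilon<\varepsilon_0$, with constants $\varepsilon_0$ and $C$ that depend on the system.

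*(i)* For every integer $n\ge(k_cs_0/\varepsilon)^2(1+C\varepsilon|\ln\varepsilon|)$, Eq. (2) has at least two stationary sources, one with $k<k_c$ and one with $k>k_c$. No two of all these sources are related by translations in space and time. With the origin at the center, $u(-x,t)=u(x,t)$ for even $n$, and $u(-x,t)=u(x,t+\pi/\omega)$ for odd $n$.

*(ii)* The width $W_n$, measured between the points where the outgoing waves reach half their final intensity, and the emitted wavenumber $k_c+q_n$ obey, uniformly in $n$,

$$W_n=\frac{\pi n}{k_c}\,[1+O(\varepsilon^{1/2})],\qquad q_n^2=\varepsilon-\frac{k_cs_0}{\sqrt n}+O(\varepsilon^{3/2}). \tag{6}$$

*(iii)* Every subinterval of the band of length $C\varepsilon|\ln\varepsilon|^{1/2}$ contains the wavenumber emitted by a stationary symmetric source. The band itself has length about $2\varepsilon^{1/2}$.

Several ingredients of the proof have precedents. Cross [9] showed that reflection at end walls can sustain convectively unstable waves. Iooss and Mielke [10] reduced time-periodic flows near threshold to four spatial dimensions, and obtained defects that are already present in the truncated normal form. The sources found here are not present there. The exponential smallness of $r$ is the analogue of the heteroclinic splitting at a Hopf-zero singularity of ordinary differential equations [11]. Continuation toward a complex singularity is the method of Segur and Kruskal, which was made rigorous for Klein-Gordon breathers, including generic nonvanishing of the splitting [12]. We also borrow the use of solvability conditions on complex lines [13] and for gluing [14].

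Below, a prime denotes $d/dx$, $X\lesssim Y$ means $|X|\le CY$, and $\asymp$ denotes a two-sided bound. Constants are independent of the small parameters and locally uniform in $f$.

We begin with an *exact reduction* of (2). Write $u=U(x,\tau)=\sum_lU_l(x)e^{-il\tau}$ with $\tau=\omega t$, and use the submultiplicative norm $\sum_l|U_l|$. Then $S_l(\partial_x)U_l=-f_l$, where $S_l(\xi)=D\xi^2+M+il\omega$ and $f_l$ is the $l$th harmonic of $f(U)$.

The only poles of $S_l^{-1}$ near the imaginary axis are simple ones, at $\pm\nu$ for $l=1$ and at $\pm\bar\nu$ for $l=-1$. As $S_1$ is even, the polar part of $-S_1^{-1}$ is $\mathbf e\ell\,[(\xi-\nu)^{-1}-(\xi+\nu)^{-1}]$. Here $\mathbf e$ is a column, $\ell$ is a row, and $\ell\mathbf e=1/s_0$ at threshold. With the polar parts removed, the $-S_l^{-1}$ are analytic and $\lesssim(1+|\xi|^2)^{-1}$ in some strip $|\mathrm{Re}\,\xi|\le10\beta$, uniformly in $l$. They therefore define a convolution kernel $G\lesssim e^{-10\beta|x|}$. It follows that $U$ solves (2) whenever $a=(A,B,\tilde A,\tilde B)$ and $U$ satisfy

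$$\begin{aligned}U&=(A+B)\,\mathbf e\,e^{-i\tau}+(\tilde A+\tilde B)\,\bar{\mathbf e}\,e^{i\tau}+G*f(U),\\ a'&=\Lambda a+F,\qquad F=(\ell f_1,-\ell f_1,\bar\ell f_{-1},-\bar\ell f_{-1}),\end{aligned} \tag{7}$$

with $\Lambda=\mathrm{diag}(\nu,-\nu,\bar\nu,-\bar\nu)$. Real solutions have $\tilde A=\bar A$ and $\tilde B=\bar B$, but we shall need complex ones too.

By contraction, the first equation determines $U$, and hence $F[a]$, holomorphically on a ball of bounded functions $a$. Time translation acts as $e^{i\phi\Gamma}$ with $\Gamma=\mathrm{diag}(1,1,-1,-1)$. Thus $F$ is odd, and splits into a cubic part $F_3$ and a remainder $F_{\ge5}$.

The nonlocality of $F$ is measured by
$$\langle h\rangle(x)=\sup_{x'}e^{-\beta|x-x'|}|h(x')|.$$
Differentiating the first equation of (7), and inverting $1-G*f_u(U)$ in exponentially weighted supremum norms, bounds the $i$th derivative of $F$ at the point $x$ by $C\langle h_1\rangle\cdots\langle h_i\rangle$ for $i\le5$. In the same way, $F_3$ extends to functions that grow like $e^{3\beta|x'-x|}$.

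To make the cubic part local, put $I_xh(x')=\int_x^{x'}e^{\Lambda(x'-s)}h(s)\,ds$ and
$$\hat F[a](x)=F_3\big[e^{\Lambda(\cdot-x)}a(x)+I_xF[a]\big](x)+F_{\ge5}[a](x).$$
If $a'=\Lambda a+\hat F[a]$, then $a=e^{\Lambda(\cdot-x)}a(x)+I_x\hat F[a]$. Hence $\sup|\hat F-F|\lesssim\sup|a|^2\,\sup|\hat F-F|$, so $\hat F=F$ and $a$ solves (7).

Now $\hat F$ is a cubic polynomial in $a(x)$ plus terms of fifth order. A local near-identity cubic change of variables removes the nonresonant monomials, whose divisors are close to $\pm2ik_c$ or $\pm4ik_c$. This leaves $-A(\gamma_1A\tilde A+\gamma_2B\tilde B)$ in the equation for $A$. At threshold, $\gamma_1$ and $\gamma_2$ are a common positive multiple of $1-ic_3$ and $g_2(1-ic_2)$.

A real traveling wave $e^{ik_*x\Gamma}(a_*,z_*a_*,a_*,\bar z_*a_*)$ must satisfy
$$ik_*=\nu-a_*^2(\gamma_1+\gamma_2|z_*|^2)+O(a_*^4),\qquad (ik_*+\nu)z_*=O(a_*^2|z_*|+a_*^4).$$
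The implicit function theorem gives $a_*^2\asymp\kappa$, $k_*=k+O(\kappa)$ and $z_*=O(\kappa^2)$. At fixed $\varepsilon$, Eqs. (3) and (4) show that the group velocity is $d\omega/dk_*=s_0+o(1)>0$.

We remove the $B$ component of this wave by the change $B\to B-(z_*/a_*^2)A^2\tilde A$ and its symmetric counterparts, whose coefficients are $O(\kappa)$. We then replace $\gamma_1$ by the value $\gamma=\gamma_1+O(\kappa)$ for which the wave solves the cubic equation exactly, and rescale $\mathbf e$ so that $\mathrm{Re}\,\gamma=1$. Denoting the final variables by $b=(A,B,\tilde A,\tilde B)$, we have

$$\begin{aligned}A'&=A(\nu-\gamma A\tilde A-\gamma_2B\tilde B)+R_A[b],\\ B'&=-B(\nu-\gamma B\tilde B-\gamma_2A\tilde A)+R_B[b].\end{aligned} \tag{8}$$

Here and below, the equations for quantities with a tilde have conjugate coefficients. We have $g:=\mathrm{Re}\,\gamma_2>1$ and $ik_*=\nu-\gamma\kappa$. The system is invariant under translations, under $e^{i\phi\Gamma}$, under conjugation, and under $x\to-x$ with $A\leftrightarrow B$. The remainder is holomorphic in $b$ and continuous in $\kappa\ge0$, $k$ and $f$. It vanishes at $b=0$ and on the wave $b_*$ given by $A=\kappa^{\gamma/2}e^{ik_*x}$, $B=0$, and its derivative obeys

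$$DR[b]h\lesssim(\kappa+\langle b\rangle^2)\langle b\rangle^2\langle h\rangle. \tag{9}$$

We next construct a single *front*, using a localized force to cancel the wave that it reflects. Let $P$ solve $P'=2P(\kappa-P)$ with $P(0)=p=\kappa/2+i\theta$, where $\kappa,\theta\ge0$ and $\rho=|p|>0$ is small. Then

$$A_0=e^{ik_*x}P^{\gamma/2},\qquad \tilde A_0=e^{-ik_*x}P^{\bar\gamma/2},\qquad B=\tilde B=0 \tag{10}$$

defines a solution $b_0$ of (8) without $R$. The physical front has $\theta=0$. Increasing $\theta$ amounts to moving $x$ toward the pole of $P$ in the complex plane. Since $P$ stays in the closed upper half plane, $|A_0|\asymp|\tilde A_0|\asymp|P|^{1/2}$.

For $Q=\kappa-P$, the explicit solution gives
$$|Q|^{-2}=\frac{(e^{2\kappa x}-1)^2}{\kappa^2}+\frac{e^{2\kappa x}}{\rho^2},\qquad |P(x)|=e^{2\kappa x}|Q(x)|=|Q(-x)|.$$
Therefore, with the obvious limit at $\kappa=0$,

$$|Q|\asymp\mu(x):=\Big[\frac1\rho+\frac{|e^{2\kappa x}-1|}{\kappa}\Big]^{-1},\qquad \frac{|\mu'|}{\mu}\asymp|P|\lesssim\rho . \tag{11}$$

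We use the weight $m=(\mu/\rho)^{1/2}$, which decreases with $|x|$, and the weight $\hat m$ equal to $m$ for $x\ge0$ and to $1$ for $x\le0$. All these functions have logarithmic derivatives $O(\rho)$, so the operation $\langle\cdot\rangle$ does not change their size.

Fix a smooth $\chi\ge0$ of unit integral, supported in $|x|\le1/(2k_c)$, and add the force $\chi j$ to (8), with $j=(0,J,0,\tilde J)$. Put $A=A_0e^\alpha$ and $B=A_0z$, likewise with tildes, and let $\alpha_\pm=\alpha\pm\tilde\alpha$. Then

$$\begin{aligned}\alpha'&=-\gamma P(e^{\alpha_+}-1)-\gamma_2Pz\tilde z+R_A/A,\\ z'&=(Z'/Z)z+Pz\,[\gamma_2(e^{\alpha_+}-1)+\gamma z\tilde z]+(R_B+\chi J)/A_0,\end{aligned} \tag{12}$$

where $Z=e^{-2\nu x}[Q(0)/Q]^{(\gamma+\gamma_2)/2}$. By (11),
$$|Z|\asymp e^{-2\kappa x}\Big(\frac\rho\mu\Big)^{(g+1)/2}\asymp\frac{\rho}{\mu(-x)}\Big(\frac\rho\mu\Big)^{(g-1)/2}.$$
The first expression increases to infinity with $|x|$ for $x<0$. Because $g>1$, the second does so for $x>0$.

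Let $v=(\alpha_+,\alpha_-,z,\tilde z)$, and collect in $h$ the terms that are nonlinear in $v$ or contain $R$. Equations (12) become

$$\alpha_+'+2P\alpha_+=h_+,\qquad \alpha_-'+(\gamma-\bar\gamma)P\alpha_+=h_-,\qquad z'-\frac{Z'}{Z}z=h_z+\frac{\chi J}{A_0}. \tag{13}$$

We impose $\alpha_+(0)=0$ and use the norms
$$\|v\|=\sup\frac{|\alpha_+|+|z|+|\tilde z|}{m}+\sup\frac{|\alpha_-|}{\hat m},\qquad \|h\|_*=\inf_{h=h_1+h_2}\Big[\sup\frac{|h_1|}{|P|m}+\int\frac{|h_2|}{m}\Big].$$
For given $h$, the only solution of finite norm is

$$\begin{gathered}\alpha_+=Q\int_0^x\frac{h_+}{Q},\qquad \alpha_-=\int_x^\infty[(\gamma-\bar\gamma)P\alpha_+-h_-],\qquad z=Z\int_{-\infty}^x\frac{h_z+\chi J/A_0}{Z},\\ J=-K\int_{-\infty}^\infty\frac{h_z}{Z},\qquad \frac1K=\int\frac{\chi}{A_0Z}=\frac1{A_0(0)}\Big[\int\chi e^{ikx}+O(\rho)\Big].\end{gathered} \tag{14}$$

In particular $|K|\asymp\rho^{1/2}$, and we claim that

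$$\|v\|+\rho^{-1/2}|j|\lesssim\|h\|_* . \tag{15}$$

Indeed, the choice of $J$ allows $z$ to be integrated from $+\infty$ when $x>0$, so only ratios $|Z(x)/Z(x')|\lesssim1$ occur. For $h_1$ we use $|P|\,dx\asymp|d\mu|/\mu$. This shows that the integral of $|P|m$ over the half line beyond $x$ is $\lesssim m(x)$, and that $\mu(x)\int_0^x|P|m/\mu\lesssim m(x)$. For $h_2$ it suffices that $m$ decreases with $|x|$.

It remains to estimate $h$. We first show that $R[b_0]/A_0\lesssim|PQ|$. Where $|Q|\ge\kappa/4$, this follows from (9) and $R[0]=0$. Elsewhere it follows from (9), from $R[b_*]=0$, and from the bound $b_0-b_*\lesssim(|Q|/\kappa)(\kappa+|P|)^{1/2}$.

Next, $(\kappa+|P|)\hat m\lesssim\rho m$, because $\kappa+|P|\lesssim\mu$ for $x\le0$. Together with (9) and (12), this gives for $\|v\|\le1$

$$\|h(0)\|_*\lesssim\rho,\qquad \|Dh(v)\Delta v\|_*\lesssim(\rho+\|v\|)\,\|\Delta v\| . \tag{16}$$

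So (14) is a contraction, and there is a unique forced front with $\|v\|\lesssim\rho$ and $j\lesssim\rho^{3/2}$. By (16), the estimate (15) also holds for the equations linearized about this front.

The force $j$ is continuous in $(\kappa,k,\theta,f)$, including at $\kappa=0$ when $\theta>0$. To see this, take a convergent sequence of parameters. A subsequence of the solutions converges locally uniformly, and by (9) the limit is a solution with the same bounds. Uniqueness identifies it with the front at the limiting parameters.

We now turn to the *reflection coefficient*, which we define by

$$r=2^{-(\gamma+\gamma_2)/2}\,J/K\quad\text{at }\theta=0. \tag{17}$$

We find its size from a linear differential equation for $j$. Fix $\kappa>0$ and put $\theta=(\kappa/2)\tan\kappa y$, so that $d\theta/dy=2\rho^2$. Since $\partial_y\ln P=2iQ$, changing $y$ moves $b_0$ smoothly in our norm, and the implicit function theorem shows that the front is differentiable in $y$.

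Write the forced equations as $b'=\Lambda b+N[b]+\chi j$, and let $L=\partial_x-\Lambda-DN[b]$. Differentiating with respect to $y$, $x$ and the phase gives
$$L\,\partial_yb=\chi\,\partial_yj,\qquad Lb'=\chi'j,\qquad L\,\Gamma b=\chi\Gamma j.$$
Because $N$ is holomorphic, $L$ is complex linear. For any complex $c$, the function $V=\partial_yb-c\,(b'-\chi j-ik_*\Gamma b)$ therefore satisfies

$$LV=\chi\,[\partial_yj-c(\Lambda-ik_*\Gamma)j]-c\,DN[b](\chi j). \tag{18}$$

The variation of $v$ that corresponds to $V$ has finite norm. For the second part of $V$, this follows from (13) and $A'/A-ik_*=\gamma Q+\alpha'$. Its component $\alpha_+$ at $x=0$ is $2i\bar p-c\,[2\bar p+O(\rho^2)]$, which vanishes for a suitable $c=i+O(\rho)$.

The last term of (18) is $\lesssim|P|\,|j|\,e^{-\beta|x|}$. After division by $A_0$, it has $\|\cdot\|_*\lesssim\rho^{1/2}|j|$. The linearized form of (15) then bounds the square bracket in (18) by $C\rho|j|$, that is,

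$$\partial_yJ=2kJ+O(\rho|j|),\qquad \partial_y\tilde J=-2k\tilde J+O(\rho|j|). \tag{19}$$

At $y=0$ the front is real, so $|\tilde J|=|J|$. By (19), $|J|^2-|\tilde J|^2$ is nondecreasing. Hence $|\tilde J|\le|J|$ throughout, and $\partial_yJ=[2k+O(\rho)]J$.

Suppose now that for some fixed $\theta_1>0$, small enough for the preceding estimates to hold,

$$J\ne0\quad\text{at }(\kappa,k,\theta)=(0,k_c,\theta_1). \tag{20}$$

This is a condition on the system at threshold only. By continuity, $\ln J$ is bounded at $\theta=\theta_1$ for $(\kappa,k)$ near $(0,k_c)$. The value $\theta_1$ is reached at $y=\pi/(2\kappa)-O(1)$, and $\int\rho\,dy=\int d\theta/(2\rho)=O(|\ln\kappa|)$.

Integrating back to $y=0$, and using $\ln K=O(|\ln\kappa|)$, proves the second relation of (5). It holds for a branch of $\ln r$ that is continuous in $(\kappa,k)$, and so it controls the phase of $r$ as well as its modulus.

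We must still show that (20) is *generic*. It is an open condition on $f$. To prove density, we construct for any $f\in\mathcal F$ a polynomial $\Phi$ such that $\partial_\eta J\ne0$ at $\eta=0$ for the nonlinearity $f+\eta\Phi$. Then (20) holds for all small $\eta\ne0$. We set $\kappa=0$, $k=k_c$ and $\theta=k_c/d$ with a large integer $d$, so that $P=i\theta/(1+2i\theta x)$.

We first sharpen the bound on $z$ and $\tilde z$ to $O(\theta^2)$. By (16), it suffices to do so for (14) with $h=h(0)$. Here $h_z=R_B[b_0]/A_0\lesssim|P|^2$. Translation and phase invariance give
$$R'-ik\Gamma R=DR[b_0](b_0'-ik\Gamma b_0),$$
so $h_z'\lesssim|P|^3$. Since $(1/Z)'=[2ik+O(P)]/Z$, one integration by parts in (14) gives the bound.

The front satisfies $a'-\Lambda a\lesssim\langle b\rangle^3$. Inserting this into the first equation of (7) gives
$$U=\Upsilon(e^{-i\tau\Gamma}b(x))+O(\langle b\rangle^4),$$
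with a polynomial $\Upsilon$ of degree three that does not depend on $d$. The vectors $\mathbf e$ and $\bar{\mathbf e}$ belong to different eigenvalues and are independent. So there is a polynomial $\zeta(u)$ such that $\zeta(\Upsilon(A,0,\tilde A,0))=A$ up to terms of fourth order. Let $\bar\zeta$ have the conjugate coefficients, and take the real polynomial

$$\Phi=(\mathbf e\,\zeta+\bar{\mathbf e}\,\bar\zeta)(\zeta\bar\zeta)^d, \tag{21}$$

which leaves the quadratic and cubic terms unchanged.

On the front, $\zeta(U)=Ae^{-i\tau}[1+O(\theta^{3/2})]$, and $d\,\theta^{3/2}=O(\theta^{1/2})$. From (7) and the subsequent changes of variables,
$$\partial_\eta R_B=-\ell\,\Phi(U)_1+O(\langle b\rangle\langle\Phi(U)\rangle).$$
For $d\ge4$, Bernoulli's inequality gives $|1+2i\theta x|^{-d}\le\Omega(x):=(1+k_c\theta x^2)^{-2}$, which is slowly varying. Also $d\,\alpha_+$ is bounded. Hence

$$\partial_\eta h_z=-s_0^{-1}(i\theta)^d\Big[(1+2i\theta x)^{-d}e^{d\alpha_+}+O(\theta^{1/2}\Omega)\Big]. \tag{22}$$

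All components of $\partial_\eta h$ are $\lesssim\theta^d\Omega$, so $\|\partial_\eta h\|_*\lesssim\theta^{d-1/2}$. By (15) and (16), the induced change of $v$ contributes only $O(|K|\theta^{d+1/2})$ to $\partial_\eta J$.

The main contribution is $-K\int\partial_\eta h_z/Z$, where $1/Z=e^{2ik_cx}(1+2i\theta x)^{-(\gamma+\gamma_2)/2}$. Put $X=\theta^{1/2}x$ and let $d\to\infty$ at fixed $X$. The choice $d\,\theta=k_c$ cancels the oscillation, so that $e^{2ik_cx}(1+2i\theta x)^{-d}\to e^{-2k_cX^2}$. Moreover $d\,\alpha_+\to0$, since $\alpha_+(0)=0$ and $\alpha_+'\lesssim\theta^2$. Dominated convergence gives

$$\partial_\eta J=Ks_0^{-1}(i\theta)^d\,\theta^{-1/2}\Big[\sqrt{\pi/(2k_c)}+o(1)\Big]. \tag{23}$$

This is nonzero for large $d$. Thus (20) holds on an open and dense subset of $\mathcal F$, and we assume it from here on.

We can now assemble a *source* from a real front, $\theta=0$, and its mirror image. Let $W$ satisfy $|\kappa W+\ln|r||\le1$, and put $w=W/2$ and $\delta=e^{-\kappa W}$. Then $W\asymp\kappa^{-2}$, and $\delta\asymp|r|$ is exponentially small. We solve (12) on $x\ge-w$, and define $b$ for $x<-w$ by $(A,B)(-W-x)=\pm(B,A)(x)$. We write $z=\hat z+z_h$, with $\hat z(-w)=0$ and

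$$z_h(x)=\pm e^{\alpha(-w)}\frac{Z(x)}{Z(-w)}\,K\int_x^\infty\frac{\chi}{A_0Z}. \tag{24}$$

This makes $B=\pm A$ at $x=-w$, so $b$ is continuous there. The function $z_h$ solves the last equation of (13) with $h_z=0$ and with the force $J_h=\mp Ke^{\alpha(-w)}/Z(-w)$. It obeys $z_h\lesssim\psi(x):=\delta e^{-2\kappa x}\le1$.

The remaining unknowns, again called $v$, are given by (14) with $\hat z$ in place of $z$, with $-w$ in place of $-\infty$, and with a modified right-hand side $h^W(v)$. A point $x\ge-w$ is closer to any point of the same half line than to its mirror image. The estimates of $\langle\cdot\rangle$ are therefore unaffected by the reflection.

The terms containing $z_h$ add at most $C|P|\psi\,\|\Delta v\|$ to the variation of $h$. On $[-w,0]$ we have $m\asymp1$, $|P|\psi\asymp\kappa\delta$ and $|Z|\asymp e^{-2\kappa x}$. So $\||P|\psi\|_*\lesssim\kappa W\delta\ll\kappa$, and the map still has Lipschitz constant $O(\kappa)$ for $\|v\|\lesssim\kappa$.

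Let $v_F$ and $J_F$ belong to the single front. By (9) and (12),

$$h^W(v_F)-h(v_F)\lesssim|P|\,\psi\,(\kappa+\psi). \tag{25}$$

This includes the effect on $R$ of changing $b$ for $x<-w$, since $e^{-\beta(x+w)}\le\psi$. The right-hand side of (25) has $\|\cdot\|_*\lesssim\kappa^2W\delta+\delta\lesssim\delta$, and its integral against $1/|Z|$ is $O(\kappa\delta)$. The omitted integral $\int_{-\infty}^{-w}h_z/Z$ is $O(\kappa\delta^2)$, and changes $z$ by $O(\kappa\delta)$.

Hence there is a fixed point with $\|v-v_F\|\lesssim\delta$. By uniqueness it is real and depends continuously on $\kappa$, $k$ and $W$. Since $\|h^W(v)-h^W(v_F)\|_*\lesssim\kappa\delta$, its total force is

$$J=J_F\mp\frac{Ke^{\alpha(-w)}}{Z(-w)}+O(\kappa\delta|K|). \tag{26}$$

Here $\alpha(-w)=O(\kappa)$ and $Z(-w)=2^{-(\gamma+\gamma_2)/2}e^{\nu W}[1+O(\delta)]$. The condition $J=0$ is therefore the first relation of (5), with a continuous error term.

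When this condition holds, $b$ solves the unforced equations (8) on the whole line. It tends to $b_*$ as $x\to+\infty$, and to a mirror image of $b_*$ as $x\to-\infty$. The corresponding $U$ is a stationary source of (2), with the first or second symmetry in *(i)* according to the sign.

To determine the *multiplicity*, fix $\varepsilon$, so that $\kappa=\kappa(k)$ is given by (4). For an integer $n$, choose the sign $(-1)^n$. It suffices to solve

$$\nu W+\ln r-i\pi n=E(k,W), \tag{27}$$

where $E=O(\kappa)$ is the logarithm of the factor $1+O(\kappa)$ in (5). We take $k$ and $\sigma=\kappa W+\ln|r|\in[-1,1]$ as unknowns. The difference of the two sides of (27) has real part $\sigma+O(\kappa)$, which has opposite signs at $\sigma=\pm1$. By (5), its imaginary part is

$$\pi\big\{\Theta(k)\,[1+O(\kappa|\ln\kappa|)]-n\big\},\qquad \Theta=k^2/\kappa^2 . \tag{28}$$

If (28) has opposite signs at two values of $k$, for all $\sigma$, the Poincaré-Miranda theorem [15] gives a solution between them.

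By (4), $\Theta(k_c)=(k_cs_0/\varepsilon)^2[1+O(\varepsilon)]$, while $\Theta\to\infty$ at both edges of the band. This gives a source on each side of $k_c$ for every $n$ in *(i)*.

To see that these sources are distinct, note that $U$ determines $\omega$, and hence $k$. It also determines the amplitudes, because (7) gives $A+B$ and $(A+B)'=\nu(A-B)$. For $x\ge-w$ we have $|A|^2=Pe^{\alpha_+}$ with $\alpha_+\lesssim\kappa$ and $\alpha_+'\lesssim\kappa^2$, while $|B|^2\ll\kappa$. So $|A|^2=\kappa/2$ only at $x=0$, and $|B|^2=\kappa/2$ only at $x=-W$. Thus $U$ determines $W$, and then (27) determines $n$. This proves *(i)*.

At a solution, $n=(k/\kappa)^2[1+O(\kappa|\ln\kappa|)]$ and $W=(\pi k/\kappa^2)[1+O(\kappa|\ln\kappa|)]$. Together with (4), $k-k_c=O(\varepsilon^{1/2})$ and $k_*=k+O(\varepsilon)$, this gives *(ii)*.

Finally, $d^2\kappa/dk^2=-2/s_0+o(1)$ and $\kappa\lesssim\varepsilon$, so $d^2\ln\Theta/dk^2\ge c'/\varepsilon$ throughout the band, for some $c'>0$. On any interval of length $\Delta$, the function $\ln\Theta$ therefore varies by at least $c'\Delta^2/(8\varepsilon)$. For $\Delta=C\varepsilon|\ln\varepsilon|^{1/2}$ with $C$ large, this dominates both the relative error in (28) and $1/\Theta$. So (28) changes sign on the interval for some integer $n$. Since $k_*-k=O(\varepsilon)\ll\Delta$, this proves *(iii)*.

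In summary, generic systems of the form (2) have infinitely many stationary symmetric sources in the very regime where (1) predicts none. To leading order, their widths and wavenumbers (6) depend only on linear properties of the waves. There is no conflict with the counting arguments of [2,4,6], which place no bound on the spacing of a discrete set. Here the spacing becomes so fine that the set resembles a one-parameter family.

These results concern existence, and we have proved neither that the sources are stable nor that there are no others. The laser analogy suggests that those away from the band center are unstable to cavity modes of higher gain. The amplitude in the core is of order $\exp[-\pi k/(2\kappa)]$, up to powers of $\kappa$, so even weak noise should mask the reflection. This is compatible with the fluctuating sources seen in [5]. The experiment of [2] concerned a fluid at $\varepsilon\gtrsim0.25$, and we do not claim to explain it. For the systems (2), however, the doubt raised there is confirmed: at finite group velocity, the amplitude equations give the wrong multiplicity of sources however small $\varepsilon$ is.

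---

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[2] R. Alvarez, M. van Hecke and W. van Saarloos, Phys. Rev. E **56**, R1306 (1997).

[3] P. Coullet, T. Frisch and F. Plaza, Physica D **62**, 75 (1993).

[4] M. van Hecke, C. Storm and W. van Saarloos, Physica D **134**, 1 (1999).

[5] L. Pastur *et al.*, Phys. Rev. E **67**, 036305 (2003).

[6] B. Sandstede and A. Scheel, SIAM J. Appl. Dyn. Syst. **3**, 1 (2004).

[7] M. Beck, T. T. Nguyen, B. Sandstede and K. Zumbrun, arXiv:1802.07676.

[8] The set $\mathcal F$ is nonempty for every linear part of the assumed type. Take $f=-(\mathbf e\zeta+\bar{\mathbf e}\bar\zeta)\zeta\bar\zeta$, where $\mathbf e$ is the critical eigenvector and $\zeta$ is linear with $\zeta(\mathbf e)=1$ and $\zeta(\bar{\mathbf e})=0$. The bifurcation is then forward and $g_2=2$. For the coefficients of general systems, which need at least three components, see E. Villar-Sepúlveda and A. R. Champneys, arXiv:2609.28037.

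[9] M. C. Cross, Phys. Rev. Lett. **57**, 2935 (1986).

[10] G. Iooss and A. Mielke, J. Nonlinear Sci. **1**, 107 (1991).

[11] I. Baldomá, O. Castejón and T. M. Seara, J. Dynam. Differential Equations **25**, 335 (2013).

[12] H. Segur and M. D. Kruskal, Phys. Rev. Lett. **58**, 747 (1987); O. M. L. Gomide, M. Guardia, T. M. Seara and C. Zeng, *On small breathers of nonlinear Klein-Gordon equations via exponentially small homoclinic splitting*, Invent. Math. (2025).

[13] B. Fiedler and J. Scheurle, Mem. Amer. Math. Soc. **119**, No. 570 (1996).

[14] X.-B. Lin, Proc. Roy. Soc. Edinburgh A **116**, 295 (1990).

[15] A continuous map from a rectangle to $\mathbb R^2$ has a zero if its first component has opposite signs on one pair of opposite sides, and its second component has opposite signs on the other pair.
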